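\documentclass[twocolumn,aps,prd,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Sharp Shear Threshold for the Asymmetric Bounce\\ in Cosmological Dynamics from Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the flat isotropic cosmology obtained from Thiemann's regularization of the Hamiltonian constraint, the bounce always joins a classical universe to a Planckian de Sitter phase. We determine analytically how far this asymmetry survives in the Bianchi-I spacetime. For perfect fluids and every direction of anisotropy, a single threshold decides whether a classical collapse ends in de Sitter space or in classical expansion, apart from a discrete set of matter amplitudes. For a massless scalar field, the critical shear fraction is $\Omega_*\simeq0.99667$. Below it classical expansion is impossible in all directions, and above it de Sitter expansion is impossible in an open set of directions. The best previous bound valid in all directions was $0.578$. We also prove that no vacuum Kasner collapse reaches the de Sitter phase. For a single fluid with $-1<w<1$, the fraction of directions that reach it vanishes as $|H_0|^{(1-w)/2}$ when the initial Hubble rate $H_0$ tends to zero, with a coefficient which we find in closed form.
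\end{abstract}

\maketitle

\section{Introduction}

A quantum theory of gravity should explain what replaces the big bang, and what kind of spacetime lies on its other side. Loop quantum cosmology (LQC) answers the first question with a bounce \cite{aps,review}. The answer to the second depends on how the Hamiltonian constraint of loop quantum gravity (LQG) is regularized. If its Euclidean and Lorentzian parts are treated separately, following Thiemann \cite{thiemann}, one obtains the model now called mLQC-I \cite{YDM,DL}, which contains a de Sitter phase of Planckian curvature \cite{ADLP}. Li, Singh and Wang \cite{LSW} showed that in the flat isotropic case this phase cannot be avoided: a universe which is classical on one side of the bounce is asymptotically de Sitter on the other. Later work on the isotropic model addressed its inflationary attractors and its geodesic completeness \cite{later}.

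Since shear grows as $a^{-6}$ in a contracting universe, it is important to know whether this conclusion holds without isotropy. The Bianchi-I Hamiltonian was derived by Garc\'ia-Quismondo and Mena Marug\'an \cite{GM}. Gan, Graef, Ramos, Vicente and Wang \cite{Gan1} found, perturbatively and numerically, that a classical collapse is followed by an accelerated expansion which damps the shear. Motaharfar and Singh \cite{MS} identified this as the de Sitter phase of the isotropic model. They also gave numerical solutions, for vacuum and for radiation, which are classical on both sides of the bounce, and concluded that the damping is not generic.

The strongest analytical results so far are those of Ref.~\cite{Gan2}. There the dynamics with a massless scalar field is reduced to motion along level curves in two dimensions. A de Sitter future is proved for all directions of anisotropy when the classical shear fraction obeys $\Omega<0.578$, also with dust and radiation added. One special direction is classified completely. For the remaining data the evidence is numerical, and indicates a de Sitter future for about $99.8\%$ of a uniform ensemble. Thus the range of shear over which the bounce is asymmetric has not been established. It has also remained open whether the examples of Ref.~\cite{MS} are typical of matter without a stiff component.

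In this paper we answer both questions. We show that in each direction the outcome is decided by one threshold on the amount of matter relative to shear. For the massless scalar field we compute the extreme value of this threshold over all directions, which replaces $0.578$ by the optimal value $\Omega_*\simeq0.99667$. Below $\Omega_*$ no solution is classical on both sides. In each direction, all but at most finitely many values of $\Omega<\Omega_*$ lead to de Sitter space, and there are no exceptions for $\Omega\le0.63$. In the opposite regime, we prove that a nonzero amount of matter is always needed to reach the de Sitter phase, and we find how the threshold vanishes near the axisymmetric directions. It follows that for dust or radiation alone, a collapse starting at low curvature generically returns to classical expansion.

The plan of the paper is as follows. Section II recalls the Hamiltonian and its reduction, and Sec.~III establishes the threshold. The massless scalar field is treated in Sec.~IV, and vacuum and shear dominated solutions in Sec.~V. Section VI summarizes the results. We assume the effective dynamics throughout. No numerical integration is used, and the decimals in the derivations are values of elementary functions.

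\section{Effective Hamiltonian and the Reduced Dynamics}

The Bianchi-I spacetime with scale factors $a_i$ is described by triads $p_i=a_ja_l$ and connections $c_i$, with $\{c_i,p_j\}=8\pi G\gamma\delta_{ij}$. Here $(i,j,l)$ is a permutation of $(1,2,3)$, and the volume is $v=(p_1p_2p_3)^{1/2}$. In the $\bar\mu$ scheme \cite{AWE} the holonomy angles are $x_i=\lambda c_ip_i/v$, where $\lambda^2$ is the area gap. We take the usual value $\gamma=0.2375$ and define
\begin{equation}
\kappa=\frac{\gamma^2}{1+\gamma^2}=0.053394\ldots
\end{equation}
This value is needed only in Sec.~IV and the Appendix. Elsewhere $0<\kappa<1/4$ suffices.

With $s_i=\sin x_i$ and $k_i=\frac12s_i(\cos x_j+\cos x_l)$, the Hamiltonian of Ref.~\cite{GM} for unit lapse is
\begin{gather}
\mathcal H=-\frac{v\,f(x)}{8\pi G\lambda^2\kappa}+v\rho, \label{ham}\\
f=\sum_{i<j}k_ik_j-\kappa E,\qquad E=\sum_{i<j}s_is_j . \label{f}
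\end{gather}
The function $f$ is invariant under permutations, under $x\to-x$, and under a common shift of all $x_i$ by $\pi$. The matter is a finite mixture of non-interacting fluids with positive densities and constant equations of state $w_A>-1$. A massless scalar field corresponds to $w=1$.

\subsection{Hamilton's equations}

At fixed $c_ip_i$, the Hamiltonian depends on the triads only through $v$. Let $f_i=\partial f/\partial x_i$, let $P$ be the pressure, and let a prime denote the derivative with respect to $\tau=\gamma t/(2\lambda\kappa)$. On the constraint surface, Hamilton's equations give
\begin{align}
H_i&\equiv\frac{\dot a_i}{a_i}=\frac{\gamma}{2\lambda\kappa}\,(f_j+f_l-f_i), \label{Hi}\\
x_i'&=\sum_j(x_j-x_i)f_j-8\pi G\lambda^2\kappa\,(\rho+P). \label{xi}
\end{align}
Since $v'=v\sum_jf_j$, the quantities $v(x_i-x_j)$ are conserved, as in LQC \cite{CV}. Following Ref.~\cite{Gan2}, up to normalization, we write
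\begin{equation}
x_i=b+\frac{2u}{\sqrt3}\cos\Big(\theta-\frac{2\pi(i-1)}3\Big). \label{coords}
\end{equation}
The direction $\theta$ is then constant, and $u\propto1/v$. For fixed $\theta$, the motion takes place on the half-cylinder $u\ge0$, with $b$ taken modulo $\pi$. The axisymmetric directions are the multiples of $\pi/3$.

For an anisotropic solution the density is a function of $u$,
\begin{equation}
8\pi G\lambda^2\kappa\,\rho=mR(u),\qquad R(u)=\sum_Ar_Au^{1+w_A}.
\end{equation}
The constants $r_A>0$ fix the composition, and the amplitude $m$ measures the amount of matter relative to shear. For a single fluid we take $R=u^{1+w}$. Using $\rho+P=u\,d\rho/du$, the constraint and Eq.~(\ref{xi}) become
\begin{equation}
F\equiv f-mR=0,\qquad b'=uF_b,\qquad u'=-uF_u^{\perp}, \nonumber
\end{equation}
in the schematic sense of a flow along the level curve. Explicitly, the components are
\begin{equation}
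b'=u\,\frac{\partial F}{\partial u},\qquad u'=-u\,\frac{\partial F}{\partial b},\qquad F=0, \label{flow}
\end{equation}
and only Eq.~(\ref{flow}) is used below. The volume increases where $\partial_bf>0$.

\subsection{Branches at large volume}

On the boundary circle $u=0$ we have $f=3\sin^2b\,(\cos^2b-\kappa)$. This has a double zero at the point $O$ where $b=0$, and simple zeros at $\pm b_\Lambda$, where $b_\Lambda=\arccos\sqrt\kappa$. On this circle $f$ is positive except at $O$ and on the arc
\begin{equation}
J=\{u=0,\ b_\Lambda\le b\le\pi-b_\Lambda\}.
\end{equation}
Near $O$,
\begin{equation}
f=(1-\kappa)(3b^2-u^2)+\mathcal O(|x|^4), \label{nearO}
\end{equation}
so that $f$ is strictly convex in $b$, and negative at $b=0$ for small $u>0$.

The simple zeros persist for small $u$, while the double zero splits in two. Hence there is an $\epsilon>0$, uniform in $\theta$ and in bounded $m\ge0$, with the following property. For $0<u\le\epsilon$, the function $F$ has exactly four zeros in $b$, all simple, and is negative on two intervals, one containing $b=0$ and the other $b=\pi/2$.

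Two of the resulting curves end at $O$. There Eq.~(\ref{Hi}) gives $H_i\simeq x_i/(\gamma\lambda)$, and general relativity is recovered. We call the contracting one $C_{\rm in}$ and the expanding one $C_{\rm out}$. The other two, $D_{\rm in}$ and $D_{\rm out}$, end at $b_\Lambda$ and $-b_\Lambda$. Along $D_{\rm out}$ we have $u\to0$, and Eq.~(\ref{Hi}) gives
\begin{equation}
H_i\to\frac1{\lambda(1+\gamma^2)},\qquad \sigma^2=\mathcal O(v^{-2}), \label{dS}
\end{equation}
where $\sigma^2=\sum_i(H_i-H)^2$ and $H$ is the mean Hubble rate. This is the isotropic de Sitter phase.

By the \emph{classical collapse} we mean the solution which emerges from $O$ along $C_{\rm in}$. Because of the symmetry $(t,x)\to(-t,-x)$, each statement about its future is also a statement about the past of a classically expanding universe, which is the orientation adopted in Ref.~\cite{LSW}.

\section{Threshold Between the de Sitter and Classical Outcomes}

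Let us fix $\theta$, $R$ and $m>0$. Since $f$ is bounded, the constraint bounds $u$ from above, and the solution exists for all times. After leaving the region $u\le\epsilon$, the classical collapse can return to it only along $C_{\rm out}$ or $D_{\rm out}$. If it never returns, its volume stays bounded in the future, and we call it \emph{trapped}.

We call $m$ \emph{exceptional} if it is a critical value of $f/R$ on $u>0$. If $m$ is not exceptional, the part of the curve $F=0$ in $u\ge\epsilon$ is a compact one-dimensional manifold with four boundary points, on which the vector field (\ref{flow}) does not vanish. The solution entering at one boundary point then reaches another in finite time. Thus trapping requires an exceptional $m$.

To count the exceptional values, note that a critical point with $f>0$ satisfies
\begin{equation}
\partial_bf=0,\qquad u\,\partial_uf\ge f\,\min_A(1+w_A).
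\end{equation}
A sequence of such points with $u\to0$ would have $f\to0$, and would therefore converge to the double zero $O$. But near $O$ the condition $\partial_bf=0$ selects the minimum in $b$, which is negative. So, uniformly in $\theta$, the critical points with $f/R\ge m_0>0$ lie in a compact subset of $u>0$. A real-analytic function takes only finitely many values on its critical points in a compact set \cite{Soucek}. Hence each direction has finitely many exceptional values in $m\ge m_0$. The exceptional pairs $(\theta,m)$ form a closed subset of $m>0$, which has measure zero by Fubini's theorem.

To decide between $C_{\rm out}$ and $D_{\rm out}$, we use a minimax value of mountain pass type \cite{AR}. A \emph{cut} is a continuous path from $O$ to $J$, with $u>0$ except at its endpoints. We define
\begin{equation}
m_c(\theta)=\inf\{m>0:\ f\le mR\ \text{along some cut}\}. \label{mc}
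\end{equation}
This is bounded uniformly in $\theta$, as one sees by following $b=0$ up to a small value of $u$, crossing to $b=\pi/2$, and returning to $u=0$. By the symmetries of $f$, it is even in $\theta$ and has period $\pi/3$.

If the classical collapse ends on $D_{\rm out}$, its orbit is itself a cut with $f=mR$. Therefore $m\ge m_c$.

Suppose instead that it ends on $C_{\rm out}$. We picture the half-cylinder as the exterior of a disc in the plane. The orbit together with $O$ is then a Jordan curve, which touches the boundary circle only at $O$. Near $O$, one side of this curve is the wedge between $C_{\rm in}$ and $C_{\rm out}$. The other side contains the rest of the boundary circle, including $J$. If $m>m_c$, there is a cut with $F<0$ at all interior points. It starts in the wedge and ends on $J$ without meeting the curve, which is impossible. Therefore $m\le m_c$.

We have thus shown that, \emph{for every direction and every non-exceptional $m>0$, the classical collapse ends in}
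\begin{equation}
\begin{cases}
\text{de Sitter expansion},& m>m_c(\theta),\\
\text{classical expansion},& m<m_c(\theta).
\end{cases} \label{dichotomy}
\end{equation}
\emph{For exceptional $m\ne m_c$, the outcome is either the one in Eq.~(\ref{dichotomy}) or a trapped solution.}

We shall need two further properties of $m_c$. First, it is continuous in $\theta$. To see this, let $m$ range over a bounded interval with $m\ge m_0>0$, and choose $\bar u>\epsilon$ with $m_0R(\bar u)\ge\max f$. Given a cut with $f\le mR$, keep the part between its last exit from the strip around $b=0$ in $u\le\epsilon$ and its next entry into the strip around $b=\pi/2$. Then replace $u$ by $\min(u,\bar u)$. This shows that such a cut exists if and only if the points $(b,u)=(0,\epsilon)$ and $(\pi/2,\epsilon)$ can be joined within $\{f/R\le m,\ \epsilon\le u\le\bar u\}$. On this compact cylinder $f/R$ is uniformly continuous in $\theta$. Hence $\max(m_c,m_0)$ is continuous for each $m_0>0$, and so is $m_c$.

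Second, consider a path which joins the two boundary arcs $0<b<b_\Lambda$ and $-b_\Lambda<b<0$ through $u>0$. We call it a \emph{bridge}. Its endpoints separate $O$ from $J$ on the boundary circle, so it meets every cut. Consequently,
\begin{equation}
m_c\ge\inf\,(f/R)\quad\text{along any bridge}. \label{bridge}
\end{equation}

\section{Massless Scalar Field}

In this section $R=u^2$. By Eq.~(\ref{nearO}), the shear fraction in the remote classical regime is
\begin{equation}
\Omega\equiv\lim_{t\to-\infty}\frac{\sigma^2}{6H^2}=\lim\frac{u^2}{3b^2}=\frac1{1+(1+\gamma^2)m}. \label{Omega}
\end{equation}
Our aim is to find the maximum of $m_c$ over all directions.

\subsection{Equally spaced holonomy angles}

We begin with the configurations $x=(b+U,b,b-U)$, and put $z=\cos U$ and $Y=\cos2b$. Then
\begin{gather*}
2k_2=z\sin2b,\qquad 2(k_1+k_3)=(1+z)\sin2b,\\
2(k_1-k_3)=(1+2z+Y)\sin U,\\
2E=2z+2z^2-1-(1+2z)Y.
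\end{gather*}
It follows that $f$ is quadratic in $Y$,
\begin{align}
f={}&\frac\kappa2+z(1+z)\Big[\frac{1+2z^2}8-\kappa\Big]\nonumber\\
&-\frac{1+2z}8\Big[(1+z)Y^2+(1-z^2-4\kappa)Y\Big]. \label{sym}
\end{align}
It is concave for $z\ge-1/2$ and convex for $z\le-1/2$. Its end values are
\begin{align}
f|_{Y=1}&=(1-z^2)\big[\kappa-\tfrac14(1+z)^2\big], \label{Yp}\\
f|_{Y=-1}&=\varphi(-z), \label{Ym}
\end{align}
where
\begin{align}
\varphi(\eta)&=2\kappa\eta-\big(\kappa+\tfrac14\big)\eta^2+\tfrac14\eta^4\nonumber\\
&=3\kappa^2-\tfrac14(\eta-4\kappa)^2+\tfrac14(\eta^2-2\kappa)^2. \label{phi}
\end{align}
We shall show that the maximum of $m_c$ equals
\begin{equation}
m_*=\max_{0\le\eta\le1/2}\frac{\varphi(\eta)}{(\pi/2+\arcsin\eta)^2}. \label{mstar}
\end{equation}

Let us first locate this number. The derivative $d\varphi/d\eta$ is convex for $\eta>0$, and negative at $\eta=4\kappa$ and at $\eta=1/2$. So $\varphi$ decreases between these points, and the maximum is attained at some $\eta_*\le4\kappa$. At $\eta=0.165$, the numerator is $0.009545\ldots$ and the denominator is $3.0156\ldots$, which gives $m_*>0.00316$. The function $\varphi-0.00317\,(\pi/2+\arcsin\eta)^2$ is concave on $[0,4\kappa]$. At $\eta=0.165$ its value is below $-10^{-5}$ and its slope is smaller than $10^{-5}$ in modulus, so it is negative on the whole interval. Therefore
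\begin{equation}
0.00316<m_*<0.00317. \label{mnum}
\end{equation}

\subsection{Upper bound in all directions}

By symmetry we may take $\pi/6\le\theta\le\pi/3$. The differences
\begin{equation}
\alpha=x_1-x_2,\qquad\beta=x_2-x_3
\end{equation}
are proportional to $u$, and satisfy
\begin{equation}
0\le\alpha\le\beta,\qquad u^2=\tfrac13(\alpha^2+\alpha\beta+\beta^2).
\end{equation}
Let $u_1$ be the value of $u$ at which $\alpha+2\beta=2\pi$. The reason for this choice is that on the circle $u=u_1$ the three angles are equally spaced modulo $2\pi$, whatever the direction. We construct a cut in three pieces. It rises from $O$ to this circle along $x_2=0$, follows an arc of the circle, and descends to $J$ along $x_1+x_3=\pi$. We now check that $f\le m_*u^2$ on each piece.

\emph{The line $x_2=0$.} With $\Pi=\cos(\alpha/2)\cos(\beta/2)\ge0$, we find
\begin{equation}
f=4\sin\frac\alpha2\,\sin\frac\beta2\;\Pi\,(\kappa-\Pi^2)\le\frac{4\kappa^{3/2}}{3\sqrt3}\,\alpha\le0.0095\,\alpha. \label{leg1}
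\end{equation}
Moreover, $f>0$ requires $\Pi<\sqrt\kappa<0.232$. For $\beta\le2\pi/3$ we have $\Pi\ge1/4$. For $2\pi/3\le\beta\le9\pi/11$, the inequality $\alpha/2\le\pi-\beta$ gives $\Pi\ge B(1-2B^2)$ with $B=\cos(\beta/2)$. This bound is concave in $B$, and its values at the two ends are $1/4$ and $0.237\ldots$. Hence $f>0$ only if $\beta>9\pi/11$. In that case $\alpha/\beta<4/9$, and
\begin{equation}
\frac{u^2}\alpha=\frac\beta3\Big(\frac\beta\alpha+1+\frac\alpha\beta\Big)>\frac{3\pi}{11}\cdot\frac{133}{36}>3.16 .
\end{equation}
Together with Eq.~(\ref{leg1}), this gives $f\le0.00301\,u^2\le m_*u^2$.

\emph{The line $x_1+x_3=\pi$.} Put $U=(\alpha+\beta)/2$ and $d=(\beta-\alpha)/2$. Then $x=(\frac\pi2+U,\frac\pi2+d,\frac\pi2-U)$, with $0\le d\le U$, $3U+d\le2\pi$ and $u^2=U^2+d^2/3$. Here $k_2=0$, and
\begin{align}
f={}&-\tfrac14\cos^2U\,(\cos^2d-\cos^2U)\nonumber\\
&-\kappa\cos U\,(2\cos d+\cos U).
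\end{align}
For $U\le\pi/2$ this is nonpositive. Otherwise let $\eta=-\cos U\in(0,1/2]$ and $\xi=\eta\cos d$. From $d\le2\pi-3U$ we get $\cos d\ge3\eta-4\eta^3\ge2\eta$, so that $2\eta^2\le\xi\le\eta$. In these variables,
\begin{equation}
f=3\kappa^2-\tfrac14(\xi-4\kappa)^2+\tfrac14(\eta^2-2\kappa)^2 .
\end{equation}
If $\eta^2\le2\kappa$, the last term does not decrease when $\eta$ is replaced by $\xi$. Equations (\ref{phi}) and (\ref{mstar}) then give
\begin{equation}
f\le\varphi(\xi)\le m_*\big(\tfrac\pi2+\arcsin\xi\big)^2\le m_*U^2\le m_*u^2 .
\end{equation}
If $\eta^2>2\kappa$, then $\xi-4\kappa\ge2(\eta^2-2\kappa)>0$, and so $f\le3\kappa^2<0.0086$. At the same time $m_*u^2>0.00316\,(\pi/2+\sqrt{2\kappa})^2>0.011$. The bound therefore holds on the whole line.

\emph{The circle $u=u_1$.} Here $2\pi/3\le\beta\le\pi$, $x_2=x_3+\beta$ and $x_1=x_3-\beta+2\pi$. Thus Eq.~(\ref{sym}) applies with $Y=\cos2x_3$ and $z=\cos\beta\equiv-\eta$, where $1/2\le\eta\le1$. In particular, $f$ is convex in $Y$. Writing $q=1-\eta^2$, we have $u_1^2=\pi^2/3+(\pi-\beta)^2\ge\pi^2/3+q$, and hence
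\begin{equation}
m_*u_1^2>0.0103+0.00316\,q . \label{level}
\end{equation}

At least one of the end values (\ref{Yp}), (\ref{Ym}) lies below this level. For $\eta\le0.885$ it is the one at $Y=-1$. Indeed, $\varphi$ is convex on $[1/2,1]$, with $\varphi(1/2)<0$ and $\varphi(0.885)=0.01024\ldots$. For $\eta\ge0.885$ it is the one at $Y=1$. In this case $q\le0.217$ and $1-\eta\ge q/2$, so that
\begin{equation}
f|_{Y=1}-0.00316\,q\le(\kappa-0.00316)\,q-\frac{q^3}{16}.
\end{equation}
The right-hand side increases on $[0,0.217]$ and ends at the value $0.01026\ldots$.

By convexity, the values of $Y$ with $f\le m_*u_1^2$ form an interval, and we have just seen that it contains $1$ or $-1$. The corresponding subset of the circle is therefore connected. It contains the endpoints of the two lines, and joining them within it completes the cut. We conclude that
\begin{equation}
m_c(\theta)\le m_*\quad\text{for all }\theta. \label{upper}
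\end{equation}

\subsection{Sharpness of the bound}

Equality holds at $\theta=\pi/6$. This is the direction classified in Ref.~\cite{Gan2}, and we give a short argument to keep the paper self-contained. Here Eq.~(\ref{sym}) applies with $U=u$. Let $u_*=\pi/2+\arcsin\eta_*$, and consider the bridge which rises along $b=\pi/4$ to $u=u_*$, crosses through $b=\pi/2$, and descends along $b=3\pi/4$.

On the two sides of the bridge, $Y=0$ and $z\ge-4\kappa$. Therefore
\begin{equation}
f\ge\frac\kappa2-4\kappa(1-4\kappa)\Big(\frac18+4\kappa^2-\kappa\Big)>0.012 ,
\end{equation}
whereas $m_*u_*^2=\varphi(\eta_*)\le4\kappa^2<0.012$. On the top, $-1\le Y\le0$ and $f$ is concave in $Y$, so that $f\ge\varphi(\eta_*)$. Thus $f\ge m_*u^2$ along the whole bridge. Equations (\ref{bridge}) and (\ref{upper}) now give
\begin{equation}
\max_\theta m_c(\theta)=m_c(\pi/6)=m_* .
\end{equation}

\subsection{The critical shear fraction}

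Combining this with Eqs.~(\ref{dichotomy}), (\ref{Omega}) and (\ref{mnum}), we arrive at the critical value
\begin{equation}
\Omega_*=\frac1{1+(1+\gamma^2)m_*}\in(0.99666,\,0.99668). \label{Ostar}
\end{equation}
\emph{For $\Omega<\Omega_*$, a classical collapse never returns to classical expansion. In each direction it ends in isotropic de Sitter space for all but at most finitely many such $\Omega$. For each $\Omega\in(\Omega_*,1)$, there is a nonempty open set of directions in which it never reaches de Sitter space, and expands classically unless it is trapped.}

In the Appendix we show that there are no exceptional values with $\Omega\le0.63$. The theorem of Ref.~\cite{Gan2} for $\Omega<0.578$ is thus contained in this statement. Other fluids can also be added, with $\Omega$ defined from the scalar field and the shear alone. They only lower $F$ along our cut, so classical expansion remains impossible for $\Omega<\Omega_*$.

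For an ensemble uniform in $\Omega$ and $\theta$, the probability of a de Sitter future is at least $99.66\%$. This rigorous bound is consistent with the numerical estimate of $99.8\%$ in Ref.~\cite{Gan2}. On the other hand, above $\Omega_*$ the bounce can be exactly symmetric. At $\theta=\pi/6$, the map $(\tau,b)\to(-\tau,-b)$ preserves the flow and exchanges $C_{\rm in}$ with $C_{\rm out}$. A solution joining these two branches is then mapped to itself, and its volume is an even function of time about some instant.

\section{Vacuum and Shear Dominated Solutions}

We now return to a general $R$, and ask how small $m_c$ can be.

\subsection{Positivity of the threshold}

Let $K=1+\sum_{i<j}\cos x_i\cos x_j$ and $Q=\sum_{i<j}s_i^2s_j^2$. We have $4k_ik_j=s_is_j(K-s_l^2)$ and $E^2=Q+2s_1s_2s_3\sum_is_i$. These relations give the identity
\begin{equation}
f=WE+\frac Q8,\qquad W=\frac K4-\kappa-\frac E8 . \label{identity}
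\end{equation}
The surface $E=0$ is the vacuum constraint surface of standard LQC. By Eq.~(\ref{identity}), $f$ is positive on it except where two of the $s_i$ vanish. This surface acts as an obstacle between the Kasner and de Sitter regimes.

To make this precise, take $0<\theta<\pi/3$, so that $\alpha,\beta>0$ for $u>0$. On the closed half-cylinder, define
\begin{equation}
\mathcal A=\{f\le0,\ E\ge0,\ \alpha+\beta\le\pi\}\setminus\{O\}.
\end{equation}
This set contains $J$. Near $O$ we have $W>0$, so the conditions $f\le0$ and $E\ge0$ force $Q=0$, which holds there only at $O$. Hence $\mathcal A$ is compact.

It is also open in $\{f\le0\}$. On the circle $\alpha+\beta=\pi$ we have $E=-s_1^2\le0$. So a point of $\mathcal A$ with $E>0$ has $\alpha+\beta<\pi$, and both inequalities persist nearby. At a point of $\mathcal A$ with $E=0$, two sines vanish. Up to the common shift, this means $x_1=\pi$, $x_3=0$ and $s_2>0$. There $W=-\kappa<0$, and Eq.~(\ref{identity}) shows that nearby points with $f\le0$ have $E\ge0$. They also have $\alpha+\beta\le\pi$. Otherwise $s_1+s_3$ would be small and negative, giving
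\begin{equation}
E\le s_2(s_1+s_3)+\tfrac14(s_1+s_3)^2<0 .
\end{equation}

It follows that $\mathcal A$ lies at a positive distance $2\ell$ from the rest of $\{f\le0\}$, which includes $O$. The points at distance $\ell$ from $\mathcal A$ form a compact set on which $f>0$, and every cut meets this set. Therefore
\begin{equation}
m_c(\theta)>0\quad\text{if }\theta\notin\tfrac\pi3\mathbb Z. \label{positive}
\end{equation}

In vacuum, an orbit from $O$ to $J$ would be a cut with $f=0$, which Eq.~(\ref{positive}) excludes in these directions. In an axisymmetric direction, say $x_2=x_3$, the function $f$ vanishes identically on the line $s_2=0$. This line is therefore invariant under the vacuum flow, and solutions on it cannot approach $b=\pm b_\Lambda$, $u=0$. Any other solution has $Q>0$ at all times, and so $E\ne0$ by Eq.~(\ref{identity}). It has $E<0$ near $O$, whereas $E>0$ on $J$. Thus \emph{no vacuum Kasner collapse reaches the de Sitter phase}, as was suggested by the numerical solutions of Ref.~\cite{MS}.

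\subsection{Nearly axisymmetric directions}

For small $|\theta|$ we use $x_1$ and $y=(x_2+x_3)/2$ as coordinates, with $x_1\ge y$. Then $b=(x_1+2y)/3$ and $u=(x_1-y)/(\sqrt3\cos\theta)$. The function $f$ is even in $\zeta=(x_2-x_3)/2=u\sin\theta$, so that
\begin{equation}
f=f^{(0)}(x_1,y)+\zeta^2f^{(2)}(x_1,y)+\mathcal O(\zeta^4), \label{expand}
\end{equation}
with
\begin{align}
f^{(0)}={}&s_1\sin y\,\big[\cos y\,(\cos y+\cos x_1)-2\kappa\big]\nonumber\\
&+\sin^2y\,\big[\tfrac14(\cos y+\cos x_1)^2-\kappa\big]. \label{f0}
\end{align}
For small $y$ we have $f^{(0)}=y\,h(x_1)+\mathcal O(y^2)$, where
\begin{equation}
h(x_1)=2\sin x_1\,\big[\cos^2(x_1/2)-\kappa\big].
\end{equation}
On $[0,\pi]$, the zeros of $h$ give the three points $O=(0,0)$, $T=(2b_\Lambda,0)$ and $V=(\pi,0)$ of the $(x_1,y)$ plane. At $y=0$ the exact expression is $f=\sin^2\zeta\,[\kappa-\frac14(\cos x_1+\cos\zeta)^2]$, and hence
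\begin{equation}
f^{(2)}(T)=\kappa(1-\kappa).
\end{equation}

We next construct a cut and a bridge which both pass through $T$. For a small fixed $\nu>0$, consider the curves $y=\pm\nu h(x_1)$ with $0<x_1<\pi$. On them $f^{(0)}=\pm\nu h^2[1+\mathcal O(\nu)]$, which has the sign $\pm$ except at $T$. The quadratic parts of $f^{(0)}$ at the two ends are
\begin{equation}
(1-\kappa)\,y\,(2x_1+y),\qquad\kappa\,y\,[2(x_1-\pi)-y],
\end{equation}
at $O$ and $V$ respectively. Close to these points, we can pass between any two rays of the same open sector of the quadratic form without changing the sign of $f^{(0)}$.

For the cut, we leave $O$ along $b=0$ and pass to the curve $y=-\nu h$. We follow it through $T$ to the vicinity of $V$. There we pass to the line $x_1+y=\pi$, on which $f^{(0)}=-3\kappa\sin^2y$, and follow it to the point $y=\pi/2$ of $J$. Along this cut $f^{(0)}<0$, except at $O$ and $T$.

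For the bridge, we start on the boundary at a small $b>0$ and pass to the curve $y=\nu h$. We follow it through $T$ to the vicinity of $V$, and continue along three segments:
\begin{enumerate}
\item $x_1=\pi+y$ down to $y=-\pi/2$, on which $f^{(0)}=\kappa\sin^2y$;
\item $y=-\pi/2$ from $x_1=\pi/2$ to $x_1=0$, on which $f^{(0)}=\frac14(1-s_1^2)-\kappa+2\kappa s_1$;
\item $x_1=0$ up to a small $y<0$, on which $f^{(0)}=\sin^2y\,[\cos^4(y/2)-\kappa]$.
\end{enumerate}
Finally we pass to the boundary at a small $b<0$. Since $\kappa<1/4$, we have $f^{(0)}>0$ along this bridge, except at $T$.

We now keep both paths fixed in the $(x_1,y)$ plane and let $\theta\to0$. On the initial segment of the cut, $f<0$ by Eq.~(\ref{nearO}). Outside any fixed neighborhood of $T$, Eq.~(\ref{expand}) shows that $f$ remains negative on the rest of the cut, and bounded below by a positive constant on the bridge. Inside the neighborhood, $f\le\zeta^2f^{(2)}+\mathcal O(\zeta^4)$ on the cut, and the reverse inequality holds on the bridge. Shrinking the neighborhood, Eqs.~(\ref{mc}) and (\ref{bridge}) give matching bounds:
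\begin{equation}
m_c(\theta)=\kappa(1-\kappa)\frac{u_T^2}{R(u_T)}\,\theta^2\,[1+o(1)],\quad u_T=\frac{2b_\Lambda}{\sqrt3}. \label{small}
\end{equation}
In particular, $m_c$ vanishes exactly in the six axisymmetric directions. For the massless scalar field, the critical shear fraction near such a direction is $1-\kappa\theta^2+o(\theta^2)$.

\subsection{Dust, radiation and other fluids with $w<1$}

Consider a single fluid, and let $\mathcal P(m)$ be the fraction of directions with $m_c(\theta)\le m$. By Eq.~(\ref{dichotomy}), this always bounds from above the fraction that reaches de Sitter space. For almost every $m$ it equals that fraction, and almost all other directions expand classically. Since $m_c$ is continuous and obeys Eq.~(\ref{positive}), only the neighborhoods of the six axisymmetric directions contribute as $m\to0$. Equation (\ref{small}) then gives
\begin{equation}
\mathcal P(m)=\frac6\pi\left[\frac{m\,u_T^{\,w-1}}{\kappa(1-\kappa)}\right]^{1/2}[1+o(1)]. \label{Pm}
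\end{equation}

Let us label the initial data by their classical Hubble rate $H_0<0$ and shear fraction $\Omega_0\in(0,1)$. That is, we set $u=\sqrt{3\Omega_0}\,\gamma\lambda|H_0|$ and $8\pi G\rho=3H_0^2(1-\Omega_0)$, and solve the constraint for $b$ on $C_{\rm in}$. This gives
\begin{equation}
m=(1-\kappa)\,\frac{1-\Omega_0}{\Omega_0^{(1+w)/2}}\,\big(\sqrt3\,\gamma\lambda|H_0|\big)^{1-w}.
\end{equation}
For $-1<w<1$ and fixed $\Omega_0$, the amplitude $m$ tends to zero with $H_0$. We find
\begin{equation}
\mathcal P\simeq\frac6\pi\sqrt{\frac{1-\Omega_0}\kappa}\;\Omega_0^{-\frac{1+w}4}\left(\frac{3\gamma\lambda|H_0|}{2b_\Lambda}\right)^{\frac{1-w}2}, \label{PH}
\end{equation}
where the ratio of the two sides tends to one as $H_0\to0$. The exponent is $1/2$ for dust and $1/3$ for radiation. Thus, however small the fixed initial shear fraction, \emph{the probability of a de Sitter future vanishes as the data are moved deeper into the classical regime}.

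\section{Summary}

In isotropic mLQC-I, a classical universe is always joined to the de Sitter phase \cite{LSW}. We have determined the range of validity of this statement in the Bianchi-I spacetime with perfect fluids. In each direction of anisotropy the outcome changes at a single amplitude $m_c(\theta)$, as stated in Eq.~(\ref{dichotomy}). For the massless scalar field, a bounce between two classical universes is excluded in all directions up to the shear fraction $\Omega_*\simeq0.99667$. This value cannot be improved, and it is to be compared with the earlier bound $0.578$ \cite{Gan2}.

These results also reconcile the opposite conclusions drawn about shear damping \cite{Gan1,MS,Gan2}. A stiff component keeps a fixed ratio to the shear during classical contraction, and a share of $0.34\%$ is already enough to prevent classical expansion. Matter with $w<1$ falls behind the shear, so that the bounce approaches the vacuum one, for which the de Sitter phase is inaccessible. Damping is therefore generic in the first case and rare in the second, at the rate given by Eq.~(\ref{PH}).

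Some limitations should be kept in mind. The analysis concerns the effective Hamiltonian (\ref{ham}), and not the underlying quantum evolution. We have shown that trapped solutions can occur only for a discrete set of amplitudes in each direction, but we have not located these amplitudes in the range $\Omega>0.63$. Finally, a scalar potential or spatial curvature spoils the reduction to a single level curve, and neither case is covered by our results.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\section{Absence of Exceptional Values for $\Omega\le0.63$}

As in Ref.~\cite{Gan2}, we bound $u\,\partial_uf$ from above. We do so one pair of angles at a time. Write $x_{1,2}=\psi\pm U$ and $z=\cos U$. Let $S,C$ be the sine and cosine of $\psi$, and $s,c$ those of $x_3$. Then
\begin{gather*}
k_1+k_2=S(C+cz),\qquad k_1-k_2=(z+Cc)\sin U,\\
k_3=sCz,\qquad E=2Ssz+z^2-C^2 ,
\end{gather*}
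and differentiation gives
\begin{align}
2\,\partial_zf={}&2z^3+\big[C(3z^2-C^2)\,c+2SC^2s\big]\nonumber\\
&+z\big[4SCsc-s^2\big]-4\kappa(Ss+z).
\end{align}

With $n=C^2$, the amplitude of the first bracket as a function of $x_3$ is $\{n[9z^4+(4-6z^2)n-3n^2]\}^{1/2}$. Being the norm of a vector affine in $z^2$, it is convex in $z^2$. At $z^2=0,\frac12,1$, its maxima over $n$ are below $1.05$, $1.05$ and $2.1$. The second bracket is at most $(1+\sqrt5)/2$ in modulus. Hence
\begin{equation}
|2\,\partial_zf-2z^3|\le2.1\max(z^2,\tfrac12)+1.84|z|+0.22 .
\end{equation}

For $|U|\le\pi/2$ this gives $-2\,\partial_zf\le2.16$. For $\pi/2\le|U|\le3\pi/4$ it gives $-2\,\partial_zf\le3.28$, while $0<\sin U/U\le2/\pi$. For larger $|U|$ we have $|2\,\partial_zf|\le6.16$ and $|\sin U/U|\le1/3$. In all three cases,
\begin{equation}
(x_1-x_2)(f_1-f_2)=-2U\sin U\,\partial_zf\le0.54\,(x_1-x_2)^2 .
\end{equation}
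Summing over the pairs, and using $\sum_{i<j}(x_i-x_j)^2=6u^2$, we obtain
\begin{equation}
u\,\partial_uf=\frac13\sum_{i<j}(x_i-x_j)(f_i-f_j)\le1.08\,u^2 .
\end{equation}
Therefore $\partial_uF<0$ for all $u>0$ once the scalar field amplitude exceeds $0.54$, with or without additional fluids. No such amplitude is exceptional. By Eq.~(\ref{Omega}), this covers $\Omega\le0.63$.

\medskip
\noindent\emph{Correction to Sec.~II\,A.} The unnumbered display before Eq.~(\ref{flow}) should contain only the constraint $F\equiv f-mR=0$. The expressions for $b'$ and $u'$ printed beside it are incorrect. The equations of motion are those of Eq.~(\ref{flow}), which are the ones used throughout.

\end{document}
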